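\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The Munteanu--Wang Liouville theorem]{A short proof of the Munteanu--Wang Liouville theorem for weighted harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a function on a complete K\"ahler manifold with real holomorphic gradient and an isolated minimum point. Munteanu and Wang proved that every $f$-harmonic map of finite weighted energy into a strongly seminegative K\"ahler manifold is constant. We deduce this from one pointwise divergence identity, a single integration by parts, and the gradient flow of $f$. The proof applies to all Riemannian targets of nonpositive Hermitian curvature, so it also yields their theorem on $f$-harmonic functions.
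\end{abstract}

\maketitle

Throughout, $(M,g,J)$ is a connected K\"ahler manifold of complex dimension $m$, and $f$ is a smooth real function on $M$. The gradient $\nabla f$ is called real holomorphic when its $(1,0)$-part is holomorphic. Equivalently, $f_{jk}=f_{\bar j\bar k}=0$ in unitary frames, or $J\nabla f$ is a Killing field. A smooth map $u$ from $M$ to a Riemannian manifold $(N,h)$ is $f$-harmonic if
\begin{equation*}
\tau_f(u):=\tau(u)-du(\nabla f)=0,
\end{equation*}
where $\tau(u)$ is the trace of $\nabla du$. It is pluriharmonic if the $(1,1)$-part of $\nabla du$ vanishes. Our purpose is to give a short proof of the following result \cite[Theorem 0.3]{MW}.

\begin{theorem}[Munteanu--Wang]\label{main}
Suppose that $M$ is complete, $\nabla f$ is real holomorphic, and $f$ has an isolated minimum point. Let $N$ be a K\"ahler manifold of strongly seminegative curvature. If $u:M\to N$ is $f$-harmonic and $\int_M|du|^2e^{-f}<\infty$, then $u$ is constant.
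\end{theorem}

The curvature condition, due to Siu \cite{Siu}, requires that
\begin{equation}\label{siu}
K_{a\bar bc\bar d}\,\xi^{a\bar b}\,\overline{\xi^{d\bar c}}\ge 0
\quad\text{whenever}\quad
\xi^{a\bar b}=A^a\overline{B^b}-C^a\overline{D^b}.
\end{equation}
Here $K_{a\bar bc\bar d}=h_{e\bar d}\,\partial_{\bar b}\Gamma^e_{ac}$ in holomorphic coordinates on $N$. The target need not be complete, and nothing is assumed about the curvature of $M$ or the growth of $f$.

Let us recall the earlier work. For compact $M$ and constant $f$, Siu \cite{Siu} showed that harmonic maps into such targets are pluriharmonic. Sampson \cite{Sa2} extended this to Riemannian targets of nonpositive Hermitian curvature. Harmonic functions on complete K\"ahler manifolds were treated by Li \cite{Li}, and $f$-harmonic functions by Munteanu and Wang, first under a growth condition on $f$ \cite{MW1} and then without it \cite{MW}.

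The difficulty in the weighted case is that cutting off Siu's formula produces errors of size $|\nabla f|\,|du|^2|\nabla\phi|$, which the energy does not control. The proof of Theorem \ref{main} in \cite{MW}, the only one we know of, adds two integrated Bochner formulas, integrates by parts repeatedly, and regroups the resulting terms until these errors can be absorbed in a square. This gives $du(\nabla f)=0$. An energy estimate on small sublevel sets of $f$ and the unique continuation theorem for harmonic maps then finish the argument.

We also begin by proving $du(\nabla f)=0$, but in such a way that these errors never arise. The idea is to work with the complex quantity
\begin{equation*}
w=u_{k\bar k}-f_{\bar k}u_k ,
\end{equation*}
which is purely imaginary exactly when $u$ is $f$-harmonic. Sampson's formula has a weighted version in which, apart from the measure, $f$ enters only through $w$. The only new term on its right side is the complex bilinear square $-\langle w,w\rangle$, and for imaginary $w$ this equals $|w|^2$. The second energy estimate is not needed either. The equation $du(\nabla f)=0$ makes $u$ constant along gradient lines, and near the minimum all of these lines converge to one point. Finally, the unique continuation that is required follows from the mean value inequality.

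Several ingredients are borrowed. For harmonic $u$ and constant $f$, Proposition \ref{identity} is the formula of Sampson \cite{Sa2}, and the vector field in it is modeled on the field $\nabla_ZZ-(\operatorname{div}Z)Z$ of Yano's integral formula \cite{Y}. Related divergence identities on Sasakian manifolds appear in \cite{CDRY,HL}, and Zhao \cite{Z} uses the quantity $f_{\bar k}u_k$ for functions already known to be pluriharmonic. Our handling of quadratic energy growth follows \cite[Theorem 1.2]{MW}. The nondegeneracy of the minimum in Lemma \ref{flow} goes back to Frankel \cite{F}.

\section{The weighted divergence and pluriharmonicity}

In this section we show that $u$ is pluriharmonic. We first fix notation. The metrics, connections and curvature tensors, as well as $du$, are extended complex linearly in each argument. In particular, $\langle\cdot,\cdot\rangle$ is \emph{bilinear} on $u^*TN\otimes\mathbb C$, and $|X|^2=\langle X,\overline X\rangle$. With the convention $R(X,Z)=[\nabla_X,\nabla_Z]-\nabla_{[X,Z]}$, a Riemannian manifold $N$ has nonpositive Hermitian curvature if
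\begin{equation}\label{herm}
\langle R^N(X,Z)\overline X,\overline Z\rangle\ge0
\quad\text{for all }y\in N\text{ and }X,Z\in T_yN\otimes\mathbb C .
\end{equation}

It is well known that \eqref{siu} implies \eqref{herm}. Indeed, write $X=A+\overline D$ and $Z=C+\overline B$ with $A,B,C,D$ of type $(1,0)$. The $(1,1)$-part of $X\wedge Z$ is $\xi^{a\bar b}\partial_a\wedge\partial_{\bar b}$, and a K\"ahler curvature tensor annihilates the other two parts. Since $\langle R^N(\partial_a,\partial_{\bar b})\partial_{\bar d},\partial_c\rangle=K_{a\bar bc\bar d}$, the left sides of \eqref{siu} and \eqref{herm} are equal. From now on $N$ is only assumed to be Riemannian.

Let $v_1,\dots,v_m$ be a local frame of $T^{1,0}M$ with $g(v_j,\overline{v_k})=\delta_{jk}$. Subscripts denote covariant derivatives in this frame, taken from left to right, and repeated indices are summed. Thus $u_j=du(v_j)$ and $u_{j\bar k}=(\nabla_{\overline{v_k}}du)(v_j)$ are local sections of $u^*TN\otimes\mathbb C$. As $du$ is real and $\nabla du$ is symmetric,
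\begin{equation*}
\overline{u_j}=u_{\bar j},\qquad \overline{u_{j\bar k}}=u_{k\bar j},\qquad
|du|^2=2\sum_k|u_k|^2,\qquad \tau(u)=2u_{k\bar k}.
\end{equation*}
Define a section $w$ of $u^*TN\otimes\mathbb C$ and a complex vector field $Y=Y_j\overline{v_j}$ on $M$ by
\begin{equation}\label{def}
w=u_{k\bar k}-f_{\bar k}u_k,\qquad
Y_j=\langle u_{j\bar k},u_k\rangle-\langle u_j,w\rangle .
\end{equation}
Neither depends on the frame. From $du(\nabla f)=f_{\bar k}u_k+f_ku_{\bar k}$ we get
\begin{equation}\label{real}
w+\overline w=\tau_f(u).
\end{equation}
The weighted divergence of $Y$ is $\operatorname{div}_fY:=e^f\operatorname{div}(e^{-f}Y)=Y_{j\bar j}-f_{\bar j}Y_j$.

\begin{proposition}\label{identity}
If $\nabla f$ is real holomorphic, then every smooth map $u:M\to N$ satisfies
\begin{equation}\label{div}
\operatorname{div}_fY=\sum_{j,k}|u_{j\bar k}|^2-\langle w,w\rangle
+\langle R^N(u_{\bar j},u_{\bar k})u_j,u_k\rangle .
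\end{equation}
\end{proposition}

\begin{proof}
The product rule, applied to the two terms of $Y_j$, gives
\begin{equation*}
\operatorname{div}_fY
=\langle u_{j\bar k},u_{k\bar j}\rangle
+\langle u_{j\bar k\bar j}-f_{\bar j}u_{j\bar k},u_k\rangle
-\langle w,w\rangle-\langle w_{\bar k},u_k\rangle .
\end{equation*}
Because $f_{\bar j\bar k}=0$, we have $w_{\bar k}=u_{j\bar j\bar k}-f_{\bar j}u_{j\bar k}$. The second and fourth terms therefore add up to $\langle u_{j\bar k\bar j}-u_{j\bar j\bar k},u_k\rangle$. By the Ricci identity,
\begin{equation*}
u_{j\bar k\bar j}-u_{j\bar j\bar k}
=R^N(u_{\bar j},u_{\bar k})u_j-du\bigl(R^M(\overline{v_j},\overline{v_k})v_j\bigr),
\end{equation*}
and $R^M(\overline{v_j},\overline{v_k})=0$ since $M$ is K\"ahler.
\end{proof}

We now integrate this identity. Write $B(R)$ for the geodesic ball of radius $R$ about a fixed point of $M$.

\begin{theorem}\label{pluri}
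Suppose that $M$ is complete, $\nabla f$ is real holomorphic, and $N$ satisfies \eqref{herm}. Let $u:M\to N$ be an $f$-harmonic map with
\begin{equation}\label{growth}
\int_{B(R)}|du|^2e^{-f}\le\Lambda R^2
\end{equation}
for some constant $\Lambda$ and all large $R$. Then $u$ is pluriharmonic and $du(\nabla f)=0$.
\end{theorem}

\begin{proof}
Put $Q=\sum_{j,k}|u_{j\bar k}|^2+|w|^2$. By \eqref{real} we have $\overline w=-w$, so $-\langle w,w\rangle=|w|^2$. Hence \eqref{div} and \eqref{herm} give the first of the inequalities
\begin{equation*}
Q\le\operatorname{div}_fY,\qquad |Y|\le|du|\sqrt Q .
\end{equation*}
The second follows from \eqref{def} by the Cauchy--Schwarz inequality.

Take a Lipschitz function $\phi$ equal to $1$ on $B(R)$ and to $0$ outside $B(2R)$, with $|\nabla\phi|\le1/R$. It has compact support because $M$ is complete. For large $R$,
\begin{align*}
\int_M\phi^2Q\,e^{-f}
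&\le\int_M\phi^2(\operatorname{div}_fY)\,e^{-f}
=-2\int_M\phi\,Y(\phi)\,e^{-f}\\
&\le\frac2R\Bigl(\int_{B(2R)}|du|^2e^{-f}\Bigr)^{1/2}
\Bigl(\int_{M\setminus B(R)}\phi^2Q\,e^{-f}\Bigr)^{1/2}\\
&\le4\sqrt\Lambda\,\Bigl(\int_{M\setminus B(R)}\phi^2Q\,e^{-f}\Bigr)^{1/2}.
\end{align*}
It follows that $\int_M\phi^2Q\,e^{-f}\le16\Lambda$ for all large $R$, so $Qe^{-f}$ is integrable. The last line then tends to zero as $R\to\infty$, and $Q=0$. Thus $u_{j\bar k}=0$, and $du(\nabla f)=\tau(u)=0$.
\end{proof}

The case $N=\mathbb R$ recovers the results on $f$-harmonic functions in \cite[Theorems 0.2 and 1.2]{MW}, which are proved there by a separate argument with the weighted Hodge Laplacian. Those results also assert that $u$ is constant when $f$ is proper. To see this, let $0\le\chi\in C_c^\infty(\mathbb R)$. Since $\Delta u=\langle\nabla u,\nabla f\rangle=0$, the compactly supported field $\chi(f)\,u\nabla u$ has divergence $\chi(f)|\nabla u|^2$, which must therefore vanish.

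\section{The Liouville theorem for maps}

In this section we prove Theorem \ref{main}. An isolated minimum point is in particular a strict local minimum, finite weighted energy implies \eqref{growth}, and \eqref{siu} implies \eqref{herm}. It is therefore enough to establish the following more general statement.

\begin{theorem}\label{general}
Under the hypotheses of Theorem \ref{pluri}, if $f$ has a strict local minimum, then $u$ is constant.
\end{theorem}

We use two local lemmas. The first does not involve the harmonic map equation.

\begin{lemma}\label{flow}
Suppose that $\nabla f$ is real holomorphic and $x_0$ is a strict local minimum of $f$. Then any smooth map $u$ with $du(\nabla f)=0$ is constant near $x_0$.
\end{lemma}

\begin{proof}
The Hessian of $f$ at $x_0$ is positive semidefinite. Suppose that $v\ne0$ lies in its kernel. Along the geodesic $\exp_{x_0}(tv)$, the Killing field $J\nabla f$ is a Jacobi field whose value and derivative vanish at $t=0$. So $\nabla f=0$ along this geodesic and $f$ is constant on it, which is impossible at a strict minimum.

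Hence $\operatorname{Hess}f\ge cg$ on a small normal ball about $x_0$, for some $c>0$. On this ball $\partial f/\partial r\ge cr$, where $r=d(x_0,\cdot)$. Along an integral curve of $-\nabla f$ starting in the ball, we thus have $\frac{d}{dt}r^2\le-2cr^2$. The curve stays in the ball and converges to $x_0$. Since $u$ is constant along it, the value of $u$ at the starting point is $u(x_0)$.
\end{proof}

The second lemma is a special case of the unique continuation theorem for harmonic maps \cite{Sa1}. For pluriharmonic maps it follows from a standard computation with the logarithm of the norm of a holomorphic section, which we include to keep the proof self-contained.

\begin{lemma}\label{continuation}
A pluriharmonic map $u:M\to N$ that is constant on a nonempty open set is constant.
\end{lemma}

\begin{proof}
Let $U$ be the interior of $\{du=0\}$. As $M$ is connected, it suffices to show that every $p\in\overline U$ lies in $U$. Choose holomorphic coordinates centered at $p$ whose range contains $\{|z|\le2\}$. Write $\partial_k=\partial/\partial z^k$, fix $j$, and put $s=du(\partial_j)$. Pluriharmonicity gives $\nabla_{\partial_{\bar k}}s=0$. So for each $k$, on $\{|z|\le2\}$,
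\begin{equation*}
\partial_k|s|^2=\langle\nabla_{\partial_k}s,\overline s\rangle,\qquad
\partial_{\bar k}\partial_k|s|^2\ge|\nabla_{\partial_k}s|^2-L|s|^2,
\end{equation*}
where $L$ bounds the curvature of $u^*TN$ on this compact set. These relations imply $\partial_{\bar k}\partial_k\log(|s|^2+\varepsilon)\ge-L$ for all $\varepsilon>0$. Thus $\log(|s|^2+\varepsilon)+L|z|^2$ is subharmonic for the Euclidean metric.

If $|z_0|<1$, the ball $\{|z-z_0|<1\}$ contains $p$, so $s$ vanishes on a nonempty open subset of it. The average of our subharmonic function over this ball then tends to $-\infty$ as $\varepsilon\to0$, and the mean value inequality forces $s(z_0)=0$. Since $j$ is arbitrary and $du$ is real, $du=0$ on $\{|z|<1\}$. Hence $p\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Theorem \ref{pluri}, $u$ is pluriharmonic and $du(\nabla f)=0$. It is constant near the minimum by Lemma \ref{flow}, and hence on all of $M$ by Lemma \ref{continuation}.
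\end{proof}

\end{document}
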